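\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\done}{\hspace*{\fill}$\square$}
\newcommand{\sect}[1]{\par\vspace{0.15in}{\bf #1}\par\nopagebreak}
\begin{document}

\title{{\large\bf TUBE RADIUS AND THE MODULI SPACE OF}\\
{\large\bf HYPERBOLIC CONE STRUCTURES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction.} A hyperbolic cone structure on a closed 3-manifold
is a metric of curvature $-1$ which is singular along a link, with a
cone angle in place of $2\pi$ around each component. We give a short
proof of the following existence and uniqueness theorem of Q.~Zhou
[{\bf Z}].

{\sc Theorem A.} {\em Suppose that $\Sigma$ is an $m$-component link in
a closed oriented 3-manifold $X$, and that $X-\Sigma$ is hyperbolic.
Then the cone angles define a homeomorphism from the space of marked
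hyperbolic cone structures on $(X,\Sigma)$ with all angles below
$2\pi/3$ onto the cube $(0,2\pi/3)^m$.}

The difficulty is to show that the structures do not collapse as the
angles vary. In [{\bf Z}] this takes rescaled limits of cone manifolds,
the classification of noncompact Euclidean cone manifolds, a fibration
of the thin part, the Ricci flow on orbifolds, and an analysis of
finite subgroups of $SO(4)$. Uniqueness is now known for angles up to
$\pi$, by the Hodge theory of Hodgson and Kerckhoff [{\bf HK1}] and
Kojima's study of degenerations [{\bf Ko}]. The theory of collapse was
developed in the proofs of the orbifold theorem ([{\bf BP}],
[{\bf CHK}], [{\bf BLP}]), and Porti and Weiss [{\bf PW}] showed how to
reach spherical structures from Euclidean ones by cone deformations.
See [{\bf Po}] for a survey. Every route to Theorem A that we know
passes through the analysis of collapsing cone manifolds.

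We replace that analysis by a direct proof of the following estimate.

{\sc Theorem B.} {\em Given $0<\varepsilon\leqslant\omega<2\pi/3$,
there is an $R_0>0$ such that, for every $(X,\Sigma)$ as above, every
hyperbolic cone structure with angles in $[\varepsilon,\omega]$ has
tube radius at least $R_0$.}

Take a shortest arc from $\Sigma$ to itself and turn it about its two
ends alternately, each time through the cone angle. This produces a
polygonal helix with a singular axis through each vertex. If the arc is
short, the helix is almost Euclidean. Elementary geometry then shows
that two of the axes are closer than the length of the arc, which is a
contradiction. This is where the number $2\pi/3$ comes from. After
Theorem B, limits need only be taken of smooth, noncollapsed,
negatively curved manifolds. We use no Euclidean cone manifolds, no
Ricci flow, no orbifold theorem, and neither of the rigidity theorems
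of [{\bf HK1}] and [{\bf Ko}].

The helix argument is, as far as we know, new. Its nearest relatives
are the collar theorems of Gehring and Martin [{\bf GM}], who rotate
elliptic axes about one another in a discrete group; Step 1 in \S2 is a
Euclidean form of their basic move. Our holonomy groups need not be
discrete, and Lemma 3.1 makes up for this. The rest of the paper
rearranges known ideas. That a tube radius bound prevents degeneration
goes back to Thurston; see [{\bf Ko}] and [Theorem 1.2, {\bf HK2}].
Turning tubes into negatively curved cusps is a device of Kerckhoff
[\S1.2, {\bf Ko}]. From [{\bf Z}] we take the use of Dehn filling
against new cusps, of compact affine varieties in place of local
rigidity, and of orbifold angles for uniqueness.

There are six sections. \S1 fixes the definitions and quotes some
classical theorems on smooth manifolds. \S2 is about helices in
Euclidean space, and \S3 deduces Theorem B. Compactness is proved in
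\S4. In \S5 we recall Thurston's deformation theory, and \S6 finishes
the proof of Theorem A.

\sect{\S1 Preliminaries}

As in [{\bf Z}], where holonomy takes values in $PSL_2(\mathbb C)$, the
manifold $X$ is closed, connected and oriented. We write $N=X-\Sigma$.
By hypothesis $N$ has a complete hyperbolic metric of finite volume.

A hyperbolic cone structure $C$ on $(X,\Sigma)$ is a hyperbolic metric
on $N$, with completion $X$, which near the component $\Sigma_i$ has
the form
$$
dr^2+\sinh^2r\,d\vartheta^2+\cosh^2r\,dz^2 .
$$
Here $(\vartheta,z)$ is taken modulo a lattice in $\mathbb R^2$, in
which the meridian $\mu_i$ is the vector $(\alpha_i,0)$. The number
$\alpha_i$ is the cone angle. The {\em tube radius} of $C$ is the
largest $R$ such that the open $R$-neighborhood of $\Sigma$ is a
disjoint union of such tubes.

Two structures define the same {\em marked} structure if they are
isometric by a homeomorphism of $(X,\Sigma)$ isotopic to the identity.
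In [{\bf Z}] homotopy is used; isotopy is the finer relation, so our
statement implies that version. Let $\mathcal H$ be the set of marked
structures with all angles below $2\pi/3$. It has the usual metrizable
topology, in which $C_n\to C$ if there are $K_n$-bilipschitz
homeomorphisms $C\to C_n$ of the pair, isotopic to the identity, with
$K_n\to1$. The cone angles give a continuous map
$$
\Theta:\mathcal H\to(0,2\pi/3)^m .
$$

{\sc Theorem 1.1.} (Mostow, Prasad, Waldhausen; see [{\bf Ka}] and
[\S1.2, {\bf Ko}]) {\em Homeomorphic complete hyperbolic 3-manifolds or
3-orbifolds of finite volume are isometric. The mapping class group of
$N$ is the finite isometry group of its complete metric, and that of
$(X,\Sigma)$ is the subgroup preserving the set of meridional slopes.}

{\sc Theorem 1.2.} (Thurston [{\bf T}]) {\em Fill a nonempty set of
cusps of a complete oriented hyperbolic 3-manifold of finite volume,
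along slopes each of which eventually leaves every finite set. Then the
filled manifolds are eventually hyperbolic, and have closed geodesics
with lengths tending to zero.}

Fix $\kappa_1\leqslant\kappa_2<0$. We call an oriented Riemannian
3-manifold {\em pinched} if it is complete, noncompact, of finite
volume, and has sectional curvatures in $[\kappa_1,\kappa_2]$.

{\sc Theorem 1.3.} {\em There is a $\delta=\delta(\kappa_1)>0$ such
that the following hold for every pinched $M$.}

1) (Margulis; see [{\bf BGS}] and [{\bf HI}]) {\em The thin part,
formed by the points on essential loops shorter than $\delta$, is not
all of $M$. Its components are open solid tori and cusps
$T^2\times\mathbb R$. There are finitely many ends, and each can be cut
off, arbitrarily far out, by an incompressible torus of small diameter
bounding a strictly convex product neighborhood of the end.}

2) (Gromov, Thurston [\S\S0.3, 0.4, {\bf G}]) {\em The volume of $M$ is
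bounded in terms of $\kappa_1$, $\kappa_2$ and the topology of $M$.}

3) (Thurston's theorem for Haken manifolds; see [{\bf Ka}]) {\em $M$
admits a complete hyperbolic metric of finite volume.}

{\sc Theorem 1.4.} (Cheeger, Gromov; see [{\bf Pe}]) {\em A sequence of
complete pointed Riemannian 3-manifolds has a subsequence converging
smoothly to a complete pointed manifold, provided that the curvature
and each of its covariant derivatives are uniformly bounded, and the
injectivity radii at the base points are bounded away from zero.}

\sect{\S2 Euclidean Helices}

This section contains the one computation of the paper.

{\sc Definition 2.1.} Let $(p_k)_{k\in\mathbb Z}$ be a polygon in
$\mathbb E^3$ or $\mathbb H^3$ with sides of length $d$, angle
$\alpha\in(0,\pi)$ at the even vertices, and angle $\beta\in(0,\pi)$ at
the odd ones. Let $u_k$ be the unit normal to the two sides at $p_k$
such that the positive rotation about $u_k$ through the angle at $p_k$
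takes $p_{k+1}$ to $p_{k-1}$. Let $L_k$ be the line through $p_k$ in
the direction $u_k$. The polygon is a {\em helix} with {\em twist}
$\theta$ if each $u_{k+1}$ is obtained from $u_k$ by parallel transport
along $p_kp_{k+1}$ and rotation through $\theta$ about that side. The
helix is {\em crowded} if, for some $k\geqslant2$,

(a) some point is at distance less than $d$ from each of
$L_0,\ldots,L_k$, and

(b) $\dist(L_0,L_k)<d$.

A helix is determined up to isometry by $d,\alpha,\beta,\theta$. In
particular, the half-turn about the bisector $H_k$ of the angle at
$p_k$ is a symmetry, which exchanges $p_{k+j}$ with $p_{k-j}$.

{\sc Theorem 2.2.} {\em A Euclidean helix with
$\beta\leqslant\alpha<2\pi/3$ and $|\theta|\leqslant\pi/2$ is crowded.}

{\sc Proof.} After scaling and reflecting, $d=1$ and
$\theta\geqslant0$. Put $A=\alpha/2$, $B=\beta/2$, and
$$
P=\sin A\sin B,\qquad Q=\cos A\cos B,
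$$
$$
x=\cos\theta,\qquad y=Px-Q,\qquad T=P(1-x^2).
$$
We have $\sin^2B\leqslant P<3/4$, $Q>1/4$ and $P+Q\leqslant1$. Hence
\begin{equation}
P(1+x)-1\leqslant y<(3x-1)/4\leqslant x/2 . \label{y}
\end{equation}

{\em Coordinates.} With $e=p_1-p_0$, the inward directions of $H_0$ and
$H_1$ are
$$
n_0=(\cos A)\,e+(\sin A)\,u_0\times e,\qquad
n_1=-(\cos B)\,e+(\sin B)\,u_1\times e .
$$
The angle $\varphi\in(0,\pi)$ between them satisfies $\cos\varphi=y$.
Write $s=\sin\varphi$. The distance between $H_0$ and $H_1$ is
$$
\tau=|\det(e,n_0,n_1)|/s=P\sin\theta/s .
$$
Their common perpendicular has feet $p_0+\rho_0n_0$ and
$p_1+\rho_1n_1$, where
\begin{equation}
\rho_0=\cos A+y\rho_1,\qquad \rho_1=\cos B+y\rho_0 . \label{feet}
\end{equation}
Since $y\geqslant-Q$ and $B\leqslant A$, these give
$0<\rho_0\leqslant\rho_1$. Take that perpendicular as the third
coordinate axis. By the half-turn symmetries, and up to a common sign
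of the $u_k$,
\begin{align*}
p_k&=(\rho_k\cos k\varphi,\ \rho_k\sin k\varphi,\ k\tau),\\
u_k&=\big(\sigma_k\sin k\varphi,\ -\sigma_k\cos k\varphi,\
(1-\sigma_k^2)^{1/2}\big),
\end{align*}
where $\rho_k$ and $\sigma_k$ depend only on the parity of $k$. The
unit vector $e$ is $(-\cos A,s\rho_1,\tau)$ and is normal to $u_0$.
This, and the same remark at $p_1$, give
\begin{equation}
\begin{aligned}
s^2\rho_1^2&=\sin^2A-\tau^2, &\qquad s\sigma_0&=\sin B\sin\theta,\\
s^2\rho_0^2&=\sin^2B-\tau^2, & s\sigma_1&=\sin A\sin\theta .
\end{aligned}\label{rho}
\end{equation}

If $\theta=0$, all the lines are vertical and $s=\sin(A+B)>\sin A$, so
$\rho_1<1$. Then the origin gives (a) for every $k$, and (b) holds when
$k$ is even and $k\varphi$ is near a multiple of $2\pi$.

From now on let $\theta>0$, so that $x<1$ and $T>0$, and suppose that
the helix is not crowded. We set up a test for each of (a) and (b), and
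apply them to $k=2,3,4,5$ in turn.

{\em A test for} (a). For $0\leqslant j\leqslant k$, the squared
distance from $(0,0,k\tau/2)$ to $L_j$ is
$\rho_j^2+(k/2-j)^2\tau^2\sigma_j^2$. By (\ref{rho}) this is less than
$1$ as soon as
\begin{equation}
\tau^2\big(\tfrac3{16}k^2(1-x^2)-1\big)\leqslant\tfrac14-y^2 .
\label{see}
\end{equation}
Suppose $y\geqslant0$, so that the right side is positive by (\ref{y}).
Since $\tau^2=P^2(1-x^2)/(1-y^2)$, it is enough to check (\ref{see}) at
the extreme values $P=3/4$ and $y=(3x-1)/4$. There
$\tau^2=3(1-x)/(5-3x)$ and $\frac14-y^2=\frac3{16}(1-x)(1+3x)$.
Cancelling, we find that
\begin{equation}
\mbox{(a) holds if }\ y\geqslant0\ \mbox{ and }\
k^2(1-x)\leqslant7-3x . \label{easy}
\end{equation}
For $k=3,4,5$ the last condition is $x\geqslant1/3,\ 9/13,\ 9/11$.

{\em A test for} (b). Let $x_k=\langle u_0,u_k\rangle$, and let a prime
denote $d/d\theta$. Increasing $\theta$ rotates the helix about each of
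its sides at unit speed. So, with $p_0,p_1,u_0$ held fixed,
$u_k'=(p_k-p_0)\times u_k$. Therefore
$|x_k'|=\dist(L_0,L_k)\,|u_0\times u_k|$. Whenever (a) holds, (b)
fails, and so
\begin{equation}
(x_k')^2\geqslant1-x_k^2 . \label{far}
\end{equation}
For $k=2j$ we have $x_k=1-2g^2\sin^2B$, where
$g=\sin\theta\,\sin(j\varphi)/s$. If $g\neq0$, then (\ref{far}) becomes
$(4g'^2+g^2)\sin^2B\geqslant1$, which implies
\begin{equation}
P(4g'^2+g^2)\geqslant1 . \label{even}
\end{equation}

{\em Step 1: $k=2$ gives $x>1/3$.} A point of $H_1$ slightly inward
from $p_1$ shows that (a) holds. With $g=\sin\theta$, (\ref{even}) says
that
\begin{equation}
P(1+3x^2)\geqslant1 . \label{two}
\end{equation}
Hence $x>1/3$, $T<2/3$ and $2PT<1$.

{\em Step 2: $k=3$ gives $T<2xy$.} If $y\geqslant0$, then (a) holds by
(\ref{easy}). If $y<0$, put $y_0=P(1+x)-1$. By (\ref{y}) and
(\ref{two}) we have $\tau^2\leqslant P(1-x)<1/2$ and
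$$
|y|\leqslant|y_0|\leqslant\frac{x(3x-1)}{1+3x^2}.
$$
The last quantity is less than $1/2$ and at most $(3x-1)/\sqrt{12}$. So
$y^2\leqslant\frac3{32}(9x^2-1)$, and
$\frac14-y^2\geqslant\max\{0,(11-27x^2)/32\}$. This gives (\ref{see}),
so (a) holds again.

Now $x_3=x_1-\sigma_0\sigma_1(\cos\varphi-\cos3\varphi)=x-4Ty$, and
$dx_3/dx=1-4P(T-2xy)$. After division by $8T$, (\ref{far}) reads
$$
F(y):=(T-2xy)\big(2P(T-2xy)-1\big)+y(2Ty-x)\geqslant0 .
$$
If $0\leqslant2xy\leqslant T$, both terms are nonpositive and at least
one is negative, because $2PT<1$ and $2y<x$. If $y<0$, regard $F$ as a
convex quadratic in $y$, with $P,x,T$ fixed. Then $F(0)<0$, and
substitution gives
$$
F(y_0)=(1+2y_0)^2\big(P(4x^2-3x+1)-x\big).
$$
This is negative too, since $4x^2-3x+1<x(1+x)$ for $1/3<x<1$, and
$P(1+x)<1$. As $y_0\leqslant y<0$, we get $F(y)<0$. Both cases are
impossible, so $T<2xy$.

{\em Step 3: $k=4$ gives $xy-T>1/4$.} We now know that $y>0$. Since
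$Q>P/3$, the inequality $T<2xy$ yields $9x^2-2x>3$. So $x>9/13$ and (a)
holds. Put $w=xy-T$. Here $g=2y\sin\theta$ and $g'=2w$, so (\ref{even})
gives
$$
1\leqslant16Pw^2+4Ty^2\leqslant12w^2+2Txy
=\tfrac{23}2w^2+\tfrac12(T+xy)^2 .
$$
But $T+xy=P-Qx<3/4$, and so $|w|>1/4$. By Step 2, $-w<(T+xy)/3<1/4$.
Hence $w>1/4$.

{\em Step 4: $k=5$ gives a contradiction.} From $w=P(2x^2-1)-Qx>1/4$ we
get $6x^2-x>4$. So $x>9/10$, (a) holds, and $T<3/20$. Also
$T+1/4<y<1/2$. Thus $60^\circ<\varphi<76^\circ$, and
$\psi=5\varphi-360^\circ$ lies between $-60^\circ$ and $20^\circ$. By
(\ref{feet}) and (\ref{rho}), $1/2<\rho_0\leqslant\rho_1<1$. The
squared distance from $p_5$ to $L_0$ is $\xi^2+\eta^2$, where
$$
\xi=\rho_1\cos\psi-\rho_0,\qquad
\eta=(1-\sigma_0^2)^{1/2}\rho_1\sin\psi+5\tau\sigma_0 .
$$
Note that $|\xi|<1/2$ and $0<5\tau\sigma_0=5T\sin B/s^2<10T/\sqrt3$.

If $\eta\leqslant0$, then $|\eta|\leqslant\rho_1|\sin\psi|$, and
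$$
\xi^2+\eta^2\leqslant\rho_0^2+\rho_1^2-2\rho_0\rho_1\cos\psi
<\rho_0^2+\rho_1^2-\rho_0\rho_1\leqslant\rho_1^2<1 .
$$
If $\eta>0$ and $\psi\leqslant0$, then $\eta<10T/\sqrt3<\sqrt3/2$. If
$\psi>0$, then $T<\cos72^\circ-1/4<0.06$, and
$0<\eta<\sin20^\circ+0.35<\sqrt3/2$. In every case $\xi^2+\eta^2<1$. So
(b) holds as well as (a), and the helix is crowded. \done

{\sc Remark.} For $\alpha=\beta=2\pi/3$ and $x=1/3$, the inequalities
(\ref{two}) and $F\geqslant0$ are both equalities. The bound $2\pi/3$
in Theorem A is itself sharp, since the structures on the figure eight
knot collapse at that angle [{\bf CHK}].

\sect{\S3 The Tube Radius}

We attach a hyperbolic helix to a cone structure, show that it is not
crowded, and deduce Theorem B.

Let $C$ have cone angles less than $\pi$ and tube radius $R$, and put
$d=2R$. The tubes of radius $R$ have a point of tangency, so there is a
geodesic arc of length $d$ perpendicular to $\Sigma$ at both ends. Let
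$\beta\leqslant\alpha$ be the cone angles at its ends. A geodesic
leaving $\Sigma$ perpendicularly is at distance $R$ from $\Sigma$ at
time $R$, so it cannot return before time $d$.

Let $D:\tilde N\to\mathbb H^3$ be the developing map of the universal
cover. Call a component $\lambda$ of the preimage in $\tilde N$ of the
open $R$-tubes an {\em axis}. It develops around a line of
$\mathbb H^3$. By the last paragraph, its normal geodesics define a map
$$
E_\lambda:(0,d)\times\mathbb R\times\mathbb R\to\tilde N
$$
such that $DE_\lambda(r,\vartheta,z)$ is the point with cylindrical
coordinates $(r,\vartheta,z)$ about that line. The stabilizer of
$\lambda$ in $\pi_1N$ is a maximal parabolic subgroup for the complete
metric, so it contains all roots of its elements.

Lift the arc to an arc $e_0$ from an axis $\lambda_0$ of angle $\alpha$
to an axis $\lambda_1$ of angle $\beta$. Orient the two lines so that
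the twist $\theta$ between them along $D(e_0)$ has
$|\theta|\leqslant\pi/2$. Let $a,b\in\pi_1N$ be the meridians which
preserve $\lambda_0,\lambda_1$ and increase $\vartheta$ by
$\alpha,\beta$ respectively. Put $c=b^{-1}a^{-1}$ and $e_1=b^{-1}e_0$,
and define
$$
\lambda_{k+2}=c\lambda_k,\qquad e_{k+2}=ce_k\qquad(k\in\mathbb Z).
$$
Then $e_k$ joins $\lambda_k$ to $\lambda_{k+1}$. Moreover $e_{-1}=ae_0$
and $e_0=be_1$, so at every $\lambda_k$ the angular coordinates of
$e_{k-1}$ and $e_k$ differ by the cone angle. All the $e_k$ are
translates of $e_0$, and twist does not depend on the direction in
which an arc is traversed. Hence the $e_k$ develop onto the sides of a
helix with data $d,\alpha,\beta,\theta$, and $\lambda_k$ develops
around its line $L_k$. Write $E_k=E_{\lambda_k}$.

{\sc Lemma 3.1.} {\em This helix is not crowded.}

{\sc Proof.} Let $V_j$ be the open $d$-neighborhood of $L_j$, a convex
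set. The planes perpendicular to $p_jp_{j+1}$ at its ends contain $L_j$
and $L_{j+1}$ and are at distance $d$. So $V_j\cap V_{j+1}$ lies
strictly between them. On this set we can therefore choose the angular
coordinates about $L_j$ and about $L_{j+1}$ within $\pi/2$ of those of
$e_j$. Then $E_j$ and $E_{j+1}$ give two continuous sections of the
local homeomorphism $D$ over the connected set $V_j\cap V_{j+1}$. They
agree along the side $p_jp_{j+1}$, so they agree everywhere.

Suppose that (a) and (b) hold for some $k$. Choose
$o\in V_0\cap\cdots\cap V_k$ on none of the lines. For $0<j<k$, the
sections over $V_{j-1}\cap V_j$ and $V_j\cap V_{j+1}$ send $o$ to
points $E_j(r,\vartheta_1,z)$ and $E_j(r,\vartheta_2,z)$. The
difference $\vartheta_1-\vartheta_2$ is a multiple of $2\pi$, of
absolute value less than $\pi+\alpha<2\pi$. So it is zero. Thus all the
sections send $o$ to one point $\tilde o$, which lies in the images of
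both $E_0$ and $E_k$.

A path from $o$ in $(V_0\cap V_k)-(L_0\cup L_k)$ can now be lifted from
$\tilde o$ by means of $E_0$ or of $E_k$, and the two lifts coincide.
If $L_0\neq L_k$, then by (b) there is such a path tending to a point
of $(L_k\cap V_0)-L_0$. Its lift by $E_0$ converges in $\tilde N$,
while its lift by $E_k$ projects to a path tending to $\Sigma$. This is
absurd.

So $L_0=L_k$. Lifting the perpendicular from $o$ to this line shows
that $\lambda_0=\lambda_k$. By the half-turn about $H_k$, the same
argument applies to $L_k,\ldots,L_{2k}$. Hence
$\lambda_0=\lambda_{2k}=c^k\lambda_0$. Taking roots, $c$ preserves
$\lambda_0$, and $L_2=L_0$. Then $p_1p_0$ and $p_1p_2$ are two common
perpendiculars of $L_0$ and $L_1$, which cannot happen in
$\mathbb H^3$. \done

{\sc Proof of Theorem B.} Suppose that there are structures with angles
in $[\varepsilon,\omega]$ and with $d_n\to0$. We may assume that the
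data $\alpha_n,\beta_n,\theta_n$ of their helices converge. Rescale
$\mathbb H^3$ by $1/d_n$ and use normal coordinates at $p_0$. The
metrics converge to the Euclidean metric, and the helices converge,
vertex by vertex, to a Euclidean helix. By Theorem 2.2 the limit is
crowded. Being crowded is expressed by finitely many strict
inequalities between distances of points. So the $n$-th helix is
crowded for large $n$, contrary to Lemma 3.1. \done

\sect{\S4 Compactness of Cone Structures}

The aim of this section is to show that $\Theta$ is proper. We begin
with a statement about smooth metrics. It is a smooth, 3-dimensional
version of [Theorem 1.1, {\bf Be}], and has a short proof by Dehn
filling.

{\sc Lemma 4.1.} {\em Let $g_n$ be pinched metrics on $N$, with the
same $\kappa_1,\kappa_2$ and with uniform bounds on each covariant
derivative of the curvature. After compactly supported isotopies, a
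subsequence converges smoothly on compact sets to a pinched metric on
$N$.}

{\sc Proof.} Choose base points outside the thin parts. By Theorems 1.3
and 1.4, a subsequence converges to a pinched manifold $N'$. Let $h_n$
be the almost isometric embeddings of larger and larger compact subsets
of $N'$ in $(N,g_n)$. In negative curvature, a null-homotopic loop of
length $\ell$ contracts within distance $\ell$ of its base point.
Therefore

$(*)$ essential loops of bounded length in a compact subset of $N'$
have essential images under $h_n$ for large $n$.

Let $Y\subset N'$ be a large compact core, cut off by small convex tori
as in Theorem 1.3. By $(*)$, each component of $h_n(\partial Y)$ lies
in a thin component of $(N,g_n)$ when $n$ is large. Since that
component is a solid torus or a cusp, the torus cuts off a region $Z$
inside it. The base point is not in $Z$, so $h_n(Y)$ lies on the other
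side, and $Z$ has convex boundary. Hence the universal cover of $Z$
embeds in that of $N$ as a convex set. It follows that $Z$ is
irreducible and $\pi_1$-injective, and so $\pi_1Z$ is abelian. Thus $Z$
is a solid torus or $T^2\times[0,\infty)$. In other words, $N$ is a
Dehn filling of $N'$.

By $(*)$, a given slope is filled for only finitely many $n$. Also $N'$
is hyperbolic by Theorem 1.3. If some cusp were filled for infinitely
many $n$, Theorems 1.2 and 1.1 would give arbitrarily short closed
geodesics in the one complete hyperbolic metric of $N$, which is
impossible. So $h_n|_Y$ extends to a diffeomorphism $N'\to N$ for large
$n$.

Let $Y$ grow slowly with $n$. By Theorem 1.1, the resulting
diffeomorphisms are all isotopic along a subsequence. Identify $N'$
with $N$ by one of them, and cut off the isotopies outside $Y$. \done

{\sc Theorem 4.2.} {\em The map $\Theta$ is proper.}

{\sc Proof.} Let $C_n\in\mathcal H$ have angles in
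$[\varepsilon,\omega]$, and put $r_0=R_0/3$, with $R_0$ from Theorem B.
Choose smooth functions $v,w$ on $\mathbb R$ which are positive
together with their first two derivatives, equal $\sinh r$ and
$\cosh r$ for $r\geqslant r_0$, and are constant multiples of $e^r$
near $-\infty$. Replace the tube of radius $r_0$ about $\Sigma_i$ in
$C_n$ by the cusp $U_n^i$ with metric
$$
dr^2+v(r)^2d\vartheta^2+w(r)^2dz^2,\qquad-\infty<r\leqslant r_0 .
$$
Its curvature operator is diagonal, with entries $-v''/v$, $-w''/w$ and
$-v'w'/(vw)$. These are negative, independent of $n$, and equal to $-1$
near $-\infty$. So the resulting metrics $g_n$ on $N$ satisfy the
hypotheses of Lemma 4.1, and we may assume that they converge to a
pinched metric $g$.

Fix $q\in N$ and let $T_n^i=\partial U_n^i$. Passing to a subsequence,
for each $i$ the $g_n$-distance from $q$ to $T_n^i$ is either bounded
or tends to infinity.

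Case 1). The distance is bounded. The area of the flat torus $T_n^i$ is
a fixed multiple of the volume of $U_n^i$, so it is bounded by Theorem
1.3. A shortest closed geodesic of $T_n^i$ is essential in $N$, and can
be translated to pass within a bounded distance of $q$. So its length
is bounded below. Hence the tori $T_n^i$ have bounded diameter and stay
in a compact subset of $N$.

Case 2). The distance tends to infinity. Then $q\notin U_n^i$ for large
$n$, because meridians deep in $U_n^i$ are short. So $U_n^i$ eventually
misses any given compact set. The cusps belonging to Case 1 miss a
fixed neighborhood of the $i$-th end of $N$. Therefore $g$ has
curvature $-1$ in that neighborhood. Being complete and of finite
volume, this end is a hyperbolic cusp, and a meridian in it has
parabolic holonomy. But this holonomy is a limit of rotations through
angles in $[\varepsilon,\omega]$. So Case 2 does not occur.

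By Case 1, the flat tori $T_n^i$ converge along a subsequence, together
with their meridians, whose lengths are $\alpha_i\sinh r_0$. Thus the
lattices which define the tubes of $C_n$ converge. By the
Arzel\`a--Ascoli theorem, we may assume that the isometric embeddings
of the collars $r_0\leqslant r\leqslant2r_0$ in $(N,g_n)$ converge
smoothly as well. Cut $(N,g)$ along the limit tori, keep the compact
part, which is hyperbolic, and glue in the limit tubes. The result is a
marked cone structure $C$. The compact parts, the tubes and the gluing
maps all converge, so $C_n\to C$ in $\mathcal H$. \done

\sect{\S5 Deformations of Cone Structures}

We recall the classical local theory. None of the statements here is a
rigidity theorem for cone manifolds.

Let $\mathcal X$ be the affine algebraic set of
$PSL_2(\mathbb C)$-characters of $\pi_1N$, and define
$$
f:\mathcal X\to\mathbb C^m,\qquad
f([\rho])=(\operatorname{tr}^2\rho(\mu_1),\ldots,
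\operatorname{tr}^2\rho(\mu_m)).
$$
A rotation through $\alpha$ has squared trace $4\cos^2(\alpha/2)$. We
use this function to identify $(0,2\pi/3)^m$ with the real cube
$W=(1,4)^m\subset\mathbb C^m$. Then $\Theta=f\circ\hol$, where
$\hol(C)$ is the character of the holonomy of $C$.

{\sc Theorem 5.1.} (Thurston; see [Chapter 5, {\bf T}], [Chapter 5,
{\bf CHK}] and [Proposition 3.2.1, {\bf CS}]) {\em The map
$\hol:\mathcal H\to f^{-1}(W)$ is a local homeomorphism. Every
irreducible component of $\mathcal X$ through a point of its image has
dimension at least $m$.}

The first assertion is the Ehresmann--Thurston principle. Nearby
characters correspond to nearby hyperbolic metrics on a compact core of
$N$, up to isotopy, and as long as the meridians are rotations the
tubes can be put back in exactly one way. The second is Thurston's
dimension count. Both use the standard fact that the holonomy of a
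closed cone manifold is nonelementary.

{\sc Theorem 5.2.} (Thurston; see [{\bf T}] and [Appendix B, {\bf BP}])
{\em The map $f$ takes a neighborhood $\mathcal U$ of the character of
the complete metric biholomorphically onto a neighborhood of
$(4,\ldots,4)$. For each sufficiently small vector $\vec\alpha$ of
positive angles, the corresponding point of $\mathcal U$ is the
holonomy of a cone structure $C_{\vec\alpha}$. It is obtained from the
small deformation of a compact core of the complete metric with that
holonomy, by filling in tubes.}

The small deformation is unique up to isotopy. Hence an isometry of the
complete metric which preserves the meridional slopes permutes the
marked structures $C_{\vec\alpha}$, for small $\vec\alpha$, just as it
permutes their angles.

{\sc Theorem 5.3.} (see [{\bf C}]) {\em Let $\phi$ be a holomorphic map
from an analytic set to $\mathbb C^m$. Suppose that $\chi$ is isolated
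in its fiber, and that every irreducible component through $\chi$ has
dimension at least $m$. Then there is an integer
$\deg_\chi\phi\geqslant1$ with the following property. Arbitrarily
small neighborhoods of $\chi$ are mapped onto balls about $\phi(\chi)$,
and each point of the ball outside a proper analytic subset has exactly
$\deg_\chi\phi$ preimages in the neighborhood.}

\sect{\S6 The Moduli Space}

It remains to count the structures with given cone angles.

{\sc Lemma 6.1.} {\em The fibers of $\Theta$ are finite, and for every
$C\in\mathcal H$ the point $\hol(C)$ is isolated in its fiber of $f$.}

{\sc Proof.} Let $\vec\alpha\in W$. The set
$\hol(\Theta^{-1}(\vec\alpha))$ is compact by Theorem 4.2, and open in
$f^{-1}(\vec\alpha)$ by Theorem 5.1. So it is a union of compact
connected components of a complex affine algebraic set, and these are
isolated points. By Theorem 5.1 again, the compact set
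$\Theta^{-1}(\vec\alpha)$ is discrete. \done

{\sc Proof of Theorem A.} By Lemma 6.1 and Theorems 5.1 and 5.3, we can
define
$$
\nu(\vec\alpha)=\sum_{C\in\Theta^{-1}(\vec\alpha)}\deg_{\hol(C)}f ,
$$
an empty sum being zero. Choose small disjoint neighborhoods of the
points of $\Theta^{-1}(\vec\alpha)$, which correspond under $\hol$ to
the parts over $W$ of neighborhoods as in Theorem 5.3. Since $\Theta$
is proper, their union contains all nearby fibers. A proper analytic
subset of a ball in $\mathbb C^m$ meets $\mathbb R^m$ in a nowhere
dense set. Hence, over an open dense subset of a neighborhood of
$\vec\alpha$ in $W$, the fibers of $\Theta$ have exactly
$\nu(\vec\alpha)$ points. This shows that $\nu$ is locally constant,
and so constant on the cube.

We evaluate $\nu$ at $\vec\alpha=(2\pi/n,\ldots,2\pi/n)$ for a large
integer $n$. Any $C$ with these angles is a hyperbolic structure on the
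same orbifold as $C_{\vec\alpha}$. By Theorem 1.1 the two are
isometric. So $C$ is the image of $C_{\vec\alpha}$ under a mapping
class of $(X,\Sigma)$, and this class is represented by an isometry of
the complete metric. All the angles are equal, so that isometry fixes
the marked structure $C_{\vec\alpha}$, as noted after Theorem 5.2. Thus
$C=C_{\vec\alpha}$. The degree of $f$ at $\hol(C_{\vec\alpha})$ is one,
by Theorem 5.2.

Therefore $\nu=1$ everywhere, and every fiber of $\Theta$ is a single
point. Being continuous, bijective and proper, $\Theta$ is a
homeomorphism. \done

\vspace{0.2in}

{\bf References}

\begin{description}

\item[{[{\bf BGS}]}] W. Ballmann, M. Gromov and V. Schroeder,
{\em Manifolds of Nonpositive Curvature}, Birkh\"auser, 1985.

\item[{[{\bf Be}]}] I. Belegradek, On Mostow rigidity for variable
negative curvature, {\em Topology} {\bf 41}(2002), 341--361.

\item[{[{\bf BLP}]}] M. Boileau, B. Leeb and J. Porti, Geometrization
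of 3-dimensional orbifolds, {\em Ann. of Math.} {\bf 162}(2005),
195--290.

\item[{[{\bf BP}]}] M. Boileau and J. Porti, {\em Geometrization of
3-Orbifolds of Cyclic Type}, Ast\'erisque {\bf 272}, 2001.

\item[{[{\bf C}]}] E. M. Chirka, {\em Complex Analytic Sets}, Kluwer,
1989.

\item[{[{\bf CHK}]}] D. Cooper, C. Hodgson and S. Kerckhoff,
{\em Three-dimensional Orbifolds and Cone-Manifolds}, MSJ Memoirs
{\bf 5}, 2000.

\item[{[{\bf CS}]}] M. Culler and P. Shalen, Varieties of group
representations and splittings of 3-manifolds, {\em Ann. of Math.}
{\bf 117}(1983), 109--146.

\item[{[{\bf GM}]}] F. W. Gehring and G. J. Martin, Commutators,
collars and the geometry of M\"obius groups, {\em J. Anal. Math.}
{\bf 63}(1994), 175--219.

\item[{[{\bf G}]}] M. Gromov, Volume and bounded cohomology,
{\em Publ. Math. I.H.E.S.} {\bf 56}(1982), 5--99.

\item[{[{\bf HI}]}] E. Heintze and H.-C. Im Hof, Geometry of
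horospheres, {\em J. Differential Geom.} {\bf 12}(1977), 481--491.

\item[{[{\bf HK1}]}] C. Hodgson and S. Kerckhoff, Rigidity of
hyperbolic cone-manifolds and hyperbolic Dehn surgery,
{\em J. Differential Geom.} {\bf 48}(1998), 1--59.

\item[{[{\bf HK2}]}] C. Hodgson and S. Kerckhoff, Universal bounds for
hyperbolic Dehn surgery, {\em Ann. of Math.} {\bf 162}(2005), 367--421.

\item[{[{\bf Ka}]}] M. Kapovich, {\em Hyperbolic Manifolds and Discrete
Groups}, Birkh\"auser, 2001.

\item[{[{\bf Ko}]}] S. Kojima, Deformations of hyperbolic
3-cone-manifolds, {\em J. Differential Geom.} {\bf 49}(1998), 469--516.

\item[{[{\bf Pe}]}] P. Petersen, {\em Riemannian Geometry}, third
edition, Springer, 2016.

\item[{[{\bf Po}]}] J. Porti, Cone 3-manifolds, 115--148 in: {\em In
the Tradition of Thurston II}, Springer, 2022.

\item[{[{\bf PW}]}] J. Porti and H. Weiss, Deforming Euclidean cone
3-manifolds, {\em Geom. Topol.} {\bf 11}(2007), 1507--1538.

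\item[{[{\bf T}]}] W. Thurston, {\em The Geometry and Topology of
Three-Manifolds}, Princeton lecture notes, 1979.

\item[{[{\bf Z}]}] Q. Zhou, The moduli space of hyperbolic cone
structures, {\em J. Differential Geom.} {\bf 51}(1999), 517--550.

\end{description}

\end{document}
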